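# A direct proof of the Coviello–Russo characterization of optimal portfolios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello and Russo characterized optimal portfolios by an $\mathcal A$-martingale property, in a market whose price need not be a semimartingale. They deduced that an optimum forces the semimartingale property when there are enough strategies. We prove both results and their converses in about a page, from the expansion of a square and the product rule. We do not need concavity of the expected-utility functional, and we do no stochastic calculus under a second measure. The argument extends the second converse to all concave utilities in the model. Examples show that our concavity hypotheses are the weakest possible.

## 1. Previous results and what is new

The main result of Coviello and Russo [CR] is the utility theorem announced at the end of their introduction. It consists of Propositions 5.44–5.45 (source labels `p5.45`, `p5.46`), whose abstract forms are Propositions 4.30–4.31 (`p7.8`, `p5.1`). It reappears in the journal version [CDR].

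The Brownian case, including the marginal-utility measure and the first-variation argument, is due to Biagini and Øksendal [BØ]. Models with jumps and default are treated in [DS, SDD]. The converse in [DS, §3], like that in [CR], rests on concavity of expected utility along lines of strategies. The papers [AI, LŽ] derive the semimartingale property from bounded utility. They use the full class of simple strategies, so they do not cover the restricted classes of [CR].

The shortest proof of the full theorem that I know is the original one. The table compares it with ours, for the four implications stated in Section 2.

| Implication | Proof in [CR] | Proof here |
|---|---|---|
| (a) optimal ⇒ $\mathcal A$-martingale | Gâteaux differentiability on all of $\mathcal A$, restriction to lines, and an abstract optimality criterion | One difference quotient at the optimum |
| (b) converse | The same three results, plus concavity of log-wealth and of expected utility in the strategy | One tangent-line inequality, with no limit |
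| (c) optimal ⇒ semimartingale decomposition | Martingale property under a new measure, then Girsanov's theorem | A conditional expectation and the product rule |
| (d) converse | Return to the new measure, true martingale property of every gains process, then (b) | The same product rule and a tangent line |

The new features are this shorter route and the following improvements on [CR].

- Part (d) needs only a concave utility, where [CR] requires relative risk aversion at least one.
- Part (b) gives a lower bound on the utility lost by deviating from the optimum.
- The concavity hypotheses in (b) and (d) are both sharp (Section 4).

The tools are classical. Part (a) is the first variation of [BØ, CR], stripped down. Verification by a tangent line and a supermartingale is the martingale method of [KLSX]. The use of a ratio of wealths comes from the theory of the numéraire portfolio [KK]. Identity (5) below is the computation underlying Girsanov's theorem [P, Ch. III]; used directly, it serves both directions.

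## 2. Statement

### Forward integrals

For a continuous process $X$ on $[0,1]$, the forward integral is
$$\int_0^t\theta\,d^-X=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t\theta_s\,(X_{(s+\varepsilon)\wedge1}-X_s)\,ds,\qquad t<1.$$
The limit is in probability and must have a continuous version. The integral up to $1$ is the almost sure limit as $t\uparrow1$. The quadratic variation $[X]$ is the limit, uniformly in probability, of $\varepsilon^{-1}\int_0^\cdot(X_{(s+\varepsilon)\wedge1}-X_s)^2ds$.

Directly from the definition, the integral is bilinear and
$$\int_0^1\theta1_{[0,t]}\,d^-X=\int_0^t\theta\,d^-X,\qquad \int_0^1\Theta1_{(s,1)}\,d^-X=\Theta\,(X_1-X_s)$$
for any random variable $\Theta$.

Besides textbook Itô calculus [P], we use only the consistency of these definitions with the classical ones [RV]:

> **(F)** Let $\theta$ have left-continuous, locally bounded paths, and let $X$ be continuous. If $X$ has finite variation, $\int\theta\,d^-X$ is the Stieltjes integral. If $X$ is a semimartingale and $\theta$ is adapted, it is the Itô integral, and $[X]$ is the usual bracket.

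For the integrals, this holds because Fubini's theorem rewrites the regularization as $\int\theta^\varepsilon dX$, where
$$\theta^\varepsilon_r=\frac1\varepsilon\int_{r-\varepsilon}^r\theta_s1_{[0,t]}(s)\,ds\longrightarrow\theta_r1_{(0,t]}(r),$$
and ordinary or stochastic dominated convergence applies.

### The optimization problem

Let $\xi$ be a continuous process with finite quadratic variation and $\xi_0=0$. Let $\mathcal A$ be a vector space of processes on $[0,1)$ with left-continuous, locally bounded paths, stable under $\theta\mapsto\theta1_{[0,t]}$ for $t<1$. Assume that for every $\theta\in\mathcal A$,
$$\int_0^1\theta\,d^-\xi\quad\text{and}\quad\int_0^1\theta^2\,d[\xi]\quad\text{exist and are integrable.}\tag{1}$$
Put
$$L^\theta=\int_0^1\theta\,d^-\xi-\frac12\int_0^1\theta^2\,d[\xi].$$

Let $F(\omega,x)$ be measurable and differentiable in $x$, with $0\le F'\le K$ for a constant $K$. Call $\pi\in\mathcal A$ **optimal** if
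$$E\big[F(L^\theta)-F(L^\pi)\big]\le0\qquad\text{for all }\theta\in\mathcal A.$$
These differences are integrable by (1). When the expected utilities are finite, this says that $\pi$ maximizes $EF(L^\theta)$.

Fix $\pi\in\mathcal A$ and define
$$Z=F'(L^\pi),\qquad dQ=\frac Z{EZ}\,dP,\qquad M=\xi-\int_0^\cdot\pi\,d[\xi].$$
As in [CR], the definition of $Q$ presupposes $EZ>0$. The process $M$ is an **$\mathcal A$-martingale under $Q$** if $\int_0^t\theta\,d^-M$ exists and has $Q$-mean zero for all $\theta\in\mathcal A$ and $t\le1$.

For parts (c) and (d) only, let $\xi$ and all strategies be adapted to a filtration $(\mathcal G_t)$ satisfying the usual conditions. Suppose also that $Z>0$, so that $dP/dQ$ exists. Take càdlàg versions of
$$z_t=E[Z\mid\mathcal G_t],\qquad p_t=E^Q\Big[\frac{dP}{dQ}\,\Big|\,\mathcal G_t\Big]=\frac{EZ}{z_t}.$$
Since $Z>0$, both $z$ and $z_-$ are strictly positive, and $p$ is a semimartingale. Whenever $\xi$ is a semimartingale, put
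$$R=M-\int_0^\cdot\frac{d[p,\xi]}p=\xi-\int_0^\cdot\Big(\pi+\frac1p\frac{d[p,\xi]}{d[\xi]}\Big)d[\xi].$$
The density in the last expression exists by the Kunita–Watanabe inequality.

The richness assumption on $\mathcal A$ is:

> **(D)** For each $s<1$, $\mathcal G_s$ is generated by a class $\mathcal B_s$ closed under finite intersections. For each $C\in\mathcal B_s$ there are $\mathcal G_s$-measurable $\Theta_n$ with $|\Theta_n|\le1$, $\Theta_n\to1_C$ a.s., and $\Theta_n1_{(s,1)}\in\mathcal A$.

**Theorem.**

**(a)** *If $\pi$ is optimal, then $M$ is an $\mathcal A$-martingale under $Q$.*

**(b)** *If $F$ is concave and $M$ is an $\mathcal A$-martingale under $Q$, then $\pi$ is optimal. More precisely,*
$$E\big[F(L^\pi)-F(L^{\pi+\theta})\big]\ge\frac12E\Big[Z\int_0^1\theta^2\,d[\xi]\Big]\qquad\text{for all }\theta\in\mathcal A.$$

**(c)** *Suppose $1\in\mathcal A$ and (D) holds. If $\pi$ is optimal, then $\xi$ is a semimartingale and $R$ is a square-integrable $P$-martingale.*

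**(d)** *Suppose $w\mapsto F(\log w)$ is concave, as it is whenever $F$ is concave. If $\xi$ is a semimartingale and $R$ is a $P$-local martingale, then $\pi$ is optimal.*

### This contains the theorem of [CR]

In the market of [CR], the asset prices are $S$ and $e^V$, with $V$ of finite variation. The utility $U$ is increasing and $C^2$, with $wU'(w)$ bounded. Set
$$\xi=\log\frac S{S_0}+\frac12\int_0^\cdot\frac{d[S]}{S^2}-V,\qquad F(x)=U\big(X_0e^{V_1+x}\big),$$
and let $\mathcal A$ be their class $\mathcal A^+$ of portfolio proportions.

By definition, terminal wealth is $X^\theta_1=X_0e^{V_1+L^\theta}$. Hence $F(L^\theta)=U(X_1^\theta)$ and $Z=X_1^\pi U'(X_1^\pi)$, so $Q$ is their measure $Q^\pi$. Their hypothesis for both converses, $wU''(w)/U'(w)\le-1$, says that $F$ is concave. The hypothesis of (d) says only that $U$ is concave. In (c), the price $S=S_0e^{\xi+V-[\xi]/2}$ is a semimartingale along with $\xi$.

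Three conventions of [CR] have been made explicit.

- The condition $1\in\mathcal A$ is stated in their Remark 4.28, and their proof of (c) uses the resulting integrability. It cannot simply be dropped (Section 4).
- We read their "basis" in (D) as a generating class closed under intersections. They require $\Theta_n1_{[0,1)}\in\mathcal A$, which implies our condition on subtracting $\Theta_n1_{[0,s]}$.
- Left continuity is part of their definition of $\mathcal A^+$. Their abstract version does not list it, but its proofs use the identifications in (F). We use it only to pass to classical integrals in the same way.

## 3. Proof

For $\theta\in\mathcal A$, put
$$N=\int_0^1\theta\,d^-M=\int_0^1\theta\,d^-\xi-\int_0^1\theta\pi\,d[\xi],\qquad B=\int_0^1\theta^2\,d[\xi].$$
Both exist and are integrable, by (F), (1) and $2|\theta\pi|\le\theta^2+\pi^2$. Expanding $(\pi+\varepsilon\theta)^2$ gives
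$$L^{\pi+\varepsilon\theta}=L^\pi+\varepsilon N-\tfrac12\varepsilon^2B.\tag{2}$$
Write $\Delta_\varepsilon=F(L^{\pi+\varepsilon\theta})-F(L^\pi)$.

**Proof of (a).** By (2), $\Delta_\varepsilon/\varepsilon\to ZN$ as $\varepsilon\to0$, and $|\Delta_\varepsilon/\varepsilon|\le K(|N|+B)$ for $0<|\varepsilon|\le1$. Optimality gives $E\Delta_\varepsilon\le0$ for both signs of $\varepsilon$. By dominated convergence,
$$E[ZN]=0.\tag{3}$$
Applied to $\theta$ and to each $\theta1_{[0,t]}$, this is the $\mathcal A$-martingale property under $Q$. ∎

**Proof of (b).** A concave function lies below its tangent, so (2) gives $\Delta_1\le Z(N-B/2)$. Take expectations and use the hypothesis $E[ZN]=0$. ∎

**The product rule.** Suppose for the moment that $\xi$ is a semimartingale. Since $pz$ is constant,
$$p_-\,dz+z_-\,dp+d[p,z]=0.$$
Taking the bracket with the continuous process $\xi$ gives $p_-\,d[z,\xi]+z_-\,d[p,\xi]=0$. Brackets with $\xi$ are continuous, so $p$ and $p_-$ are interchangeable in integrals against them. Therefore
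$$z_-\,dR=z_-\,dM+d[z,\xi].\tag{4}$$
If $dY=H\,dM$ with $H$ predictable and locally bounded, then $d[z,Y]=H\,d[z,\xi]$. The product rule and (4) give
$$d(zY)=Y\,dz+z_-H\,dR.\tag{5}$$

**Proof of (c).** Since $\mathcal A$ contains $1$ and each $1_{[0,s]}$, every $M_s$ is integrable. Fix $s<1$. Apply (3) to $\Theta_n1_{(s,1)}$ and let $n\to\infty$. Dominated convergence gives
$$E\big[Z1_C(M_1-M_s)\big]=0\qquad\text{for }C\in\mathcal B_s.$$
The strategy $1-1_{[0,s]}$ gives the same for $C=\Omega$, so by Dynkin's lemma it holds for all $C\in\mathcal G_s$. Thus
$$z_sM_s=E[ZM_1\mid\mathcal G_s],$$
which is also true for $s=1$. So $zM$ is a martingale. Hence $M=(zM)/z$ is a semimartingale, and so is $\xi$.

Now (5) with $Y=M$ reads
$$dR=\frac{d(zM)-M\,dz}{z_-}.$$
The integrands are locally bounded, so $R$ is a local martingale. It starts at $0$, and $[R]_1=[\xi]_1$ is integrable by (1) with $\theta=1$. It is therefore a square-integrable martingale. ∎

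**Proof of (d).** For $t<1$ let
$$Y_t=\exp\Big(\int_0^t\theta\,dM-\frac12\int_0^t\theta^2\,d[\xi]\Big),$$
so that $dY=Y\theta\,dM$. By (5), $zY$ is a nonnegative local martingale on $[0,1)$, hence a supermartingale. Thus $E[ZY_t]=E[z_tY_t]\le EZ$.

By (F), $Y_t\to e^{N-B/2}$ as $t\uparrow1$, and Fatou's lemma gives $E[Ze^{N-B/2}]\le EZ$. The tangent-line inequality for $w\mapsto F(\log w)$ is
$$F(x+h)-F(x)\le F'(x)(e^h-1).$$
With (2), it gives $E\Delta_1\le E\big[Z(e^{N-B/2}-1)\big]\le0$. ∎

This completes the proof of the theorem.

## 4. Sharpness

This section is not needed for the proof.

**Proposition.** *Let $U$ be differentiable on $(0,\infty)$, with $U'>0$ and $wU'(w)$ bounded.*

1. *The $\mathcal A$-martingale property of $M$ under $Q$ implies optimality in every market if and only if $U\circ\exp$ is concave.*
2. *The local martingale property of $R$ implies optimality in every market if and only if $U$ is concave.*

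*Proof.* Sufficiency is given by (b) and (d).

For necessity, let $G$ be a differentiable, nonconcave function on an open interval. There are points $a,b$ with $G(b)-G(a)>G'(a)(b-a)$. Let $\eta$ equal $b-a$ with probability $\delta/(1+\delta)$, and $-\delta(b-a)$ otherwise. Then $E\eta=0$, and for small $\delta>0$,
$$EG(a+\eta)-G(a)=\frac\delta{1+\delta}\Big(G(b)-G(a)-G'(a)(b-a)+o(1)\Big)>0.\tag{6}$$

In both examples take $V=0$, a constant $X_0$, and $\pi=0$. Let $\mathcal A$ consist of the deterministic left-continuous step functions. Then $Z$ is constant, $Q=P$, $p=1$, and $M=R=\xi$.

For part 1, take $G=U\circ\exp$, $X_0=e^a$ and $S_t=e^{t\eta}$. Then $\xi_t=t\eta$ is an $\mathcal A$-martingale. The strategy $\theta=1$ has terminal wealth $e^{a+\eta}$, so it beats $\pi$ by (6).

For part 2, take $G=U$ and $X_0=a$. In the filtration of a Brownian motion $W$, realize $\eta$ as a function of $W_1$ and set $S_t=E[a+\eta\mid\mathcal G_t]$. This continuous martingale is bounded and bounded away from zero, so $\xi=\int dS/S$ is a square-integrable martingale. The strategy $\theta=1$ has terminal wealth $a+\eta$, so it beats $\pi$ by (6). ∎

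For example, $U(w)=\log(1+w)$ and $U(w)=1-e^{-w}$ are excluded from both converses in [CR]. For these utilities the second converse holds and the first fails.

**The condition $1\in\mathcal A$ cannot be dropped from (c).** Take $\Omega=(0,1)$ with Lebesgue measure, and let every $\mathcal G_t$ be the full σ-algebra. Put $\xi_t(\omega)=t/\omega$ and $F(x)=x$. Let $\mathcal A$ be spanned by the products $\Theta f$, where $f$ is a deterministic left-continuous step function and $\Theta$ is bounded, vanishes near $0$, and satisfies $E[\Theta\xi_1]=0$.

Then $EL^\theta=0$ for all $\theta$, so every strategy is optimal. Condition (D) holds with
$$\Theta_n=1_{C\cap(1/n,1)}-1_{(a_n,1/n]},$$
where $a_n\in(0,1/n]$ is chosen to make $E[\Theta_n\xi_1]=0$. This is possible because $\int_0^{1/n}d\omega/\omega=\infty$. But $R=\xi$ is continuous and strictly increasing, so it is not a local martingale.
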